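# Confidence regions for sparse Fourier recovery: optimal sample size and the role of sample splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoppe, Krahmer, Mayrink Verdun, Menzel and Rauhut obtained confidence regions from the desparsified Lasso for bounded orthonormal systems. They need $n\gg s\log^2p$ samples, the restricted isometry property, and sample splitting. We show that $n\gg s\log p$ suffices. This order is optimal for polynomial sparsity, and it is below the order that restricted isometry can require. We also study their question of whether splitting can be avoided. For Fourier designs it can, whenever $s\le n^{1-\nu}$ and $p$ is polynomial in $n$. For general bounded orthonormal systems it can exactly when, in addition, $n\gg s^{3/2}\sqrt{\log p}$.

## 1. Setting and previous results

We observe
$$y=X\beta+\varepsilon\in\mathbb C^n,\qquad \varepsilon\sim\mathcal{CN}(0,\sigma^2I),$$
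where $\varepsilon$ is independent of $X$ and $\beta\in\mathbb C^p$ is fixed and $s$-sparse, with $p\ge2$ and $1\le s\le p$. The rows $x_i^*$ of $X$ are i.i.d., with
$$\mathbb E x_ix_i^*=I,\qquad \|x_i\|_\infty\le K.$$
This is the sampling model of a bounded orthonormal system (BOS). Put $L=\log(2Kp)$ and $\hat\Sigma=X^*X/n$.

The Lasso $\hat\beta$ minimizes
$$Q(b)=\frac1{2n}\|y-Xb\|_2^2+\lambda\|b\|_1,$$
and the desparsified Lasso is $\hat\beta^u=\hat\beta+X^*(y-X\hat\beta)/n$.

For any estimator $\tilde\beta$, define its *remainder* $R$ by
$$\sqrt n(\tilde\beta-\beta)=W+R,\qquad W=X^*\varepsilon/\sqrt n.$$
Given $X$, we have $W\sim\mathcal{CN}(0,\sigma^2\hat\Sigma)$. For fixed $\alpha\in(0,1)$, the *coverage* at coordinate $j$ is
$$\operatorname{cov}_j(\tilde\beta)=\mathbb P\Big(|\tilde\beta_j-\beta_j|\le\sigma\sqrt{\hat\Sigma_{jj}\log(1/\alpha)/n}\Big).$$

The best previous results, for fixed $K$, are as follows.

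**With sample splitting.** Hoppe et al. [1] prove $\|R\|_\infty\lesssim\sigma\sqrt{s/n}\,\log p$ when $n\gtrsim\max\{s\log^2s\log p,\ s\log^2p\}$. They deduce coverage $1-\alpha+o(1)$ when $s\log^2p/n\to0$.

For a single coordinate, their argument needs only $n\gg s\log p$ and the restricted isometry property (RIP). The RIP is therefore the real obstacle.

- For a general BOS, it is known for $n\gtrsim s\log^2s\log p$ [4].
- For flat orthogonal transforms, Burstein, Iosevich and Krause [5] recently obtained $n\gtrsim s\log(2s)\log(2ep/s)$. This matches the lower bound for Walsh matrices [3].

For $s=p^\theta$ with $0<\theta<1$, the RIP route thus stops at order $s\log^2p$. The RIP-free bound of Candès and Plan [6, Theorem 1.2] holds for $n\gtrsim s\log p$, but it exceeds the optimal error by a factor $1+\sqrt{s\log^5p/n}$.

**Without sample splitting.** For bounded designs the known condition is $s=o(\sqrt n/\log p)$ [11]. Recent work under weaker tail assumptions remains below this scale [12]. Nearly linear sparsity is known for Gaussian designs [2, 9]. Hoppe et al. describe avoiding splitting for Fourier matrices as a challenging task.

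## 2. New results

Throughout, $C$ denotes an absolute constant and $C_0$ a sufficiently large absolute constant. "With high probability" (w.h.p.) means with probability at least $1-Cp^{-3}$. Our basic hypothesis is
$$n\ge C_0K^2sL,\qquad \lambda\ge5\sigma\sqrt{L/n}.\tag{A}$$
The choice of $\lambda$ in [1] satisfies the second condition.

**Theorem 1 (optimal Lasso error without the RIP).** Under (A), w.h.p. every Lasso solution satisfies
$$\|\hat\beta-\beta\|_2\le C\lambda\sqrt s,\qquad \|\hat\beta-\beta\|_1\le C\lambda s.$$

For sparse signals, this removes the whole logarithmic loss in [6].

Next, let $n$ be even and split the data into halves $(X^{(a)},y^{(a)})$, $a=1,2$, with Lasso estimates $\hat\beta^{(a)}$. The estimator analysed in the proof in [1] is
$$\tilde\beta^{(1)}=\hat\beta^{(2)}+\frac2nX^{(1)*}\big(y^{(1)}-X^{(1)}\hat\beta^{(2)}\big).$$
Define $\tilde\beta^{(2)}$ symmetrically, and let $\tilde\beta=(\tilde\beta^{(1)}+\tilde\beta^{(2)})/2$. This averaging is the standard device of cross-fitting [8].

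**Theorem 2 (inference from $s\log p$ samples).** Suppose (A) holds with $n/2$ in place of $n$. Then the remainder of $\tilde\beta$ satisfies $\|R\|_\infty\le CK\lambda\sqrt{sL}$ w.h.p. If $\gamma:=K\lambda\sqrt s/\sigma\le1$, then for every $j$,
$$|\operatorname{cov}_j(\tilde\beta)-(1-\alpha)|\le C\gamma\sqrt{\log(e/\gamma)}+Cp^{-3}.$$
The same holds for $\tilde\beta^{(1)}$, with remainder and coverage defined from the first half of the data.

For $\lambda\asymp\sigma\sqrt{L/n}$, the regions are therefore asymptotically exact as soon as $p\to\infty$ and $K^2sL/n\to0$.

The next proposition adapts the Dirac comb argument of [6, 7]. It shows that the order $K^2sL$ cannot be lowered when $\log s\asymp L$.

**Proposition 3.** Let $s\ge2$ divide $p$, and let $n\le\frac14K^2s\log s$. There is a BOS with constant $K$, equal to the discrete Fourier system when $K=1$, such that for every estimator $\tilde\beta$, every $j$ and every $r<\infty$,
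$$\inf_{\|\beta\|_0\le s}\mathbb P(|\tilde\beta_j-\beta_j|\le r)\le s^{-1/2}.$$

The last two theorems concern $\hat\beta^u$ itself, with **no splitting**. They use the asymptotic regime
$$p\to\infty,\qquad sL/n\to0,\qquad 5\le\frac{\lambda}{\sigma\sqrt{L/n}}\le A,\qquad K,A\text{ fixed}.\tag{B}$$
The positive conclusions hold along every sequence of admissible designs and signals, so they are uniform in both. No lower bound on the nonzero coefficients is assumed.

A *Fourier design* has entries $X_{ik}=\chi_k(t_i)$, where $\chi_1,\dots,\chi_p$ are distinct characters of a compact abelian group and the $t_i$ are independent and uniform. This includes subsampled discrete Fourier matrices in every dimension, and Walsh–Hadamard matrices.

**Theorem 4 (Fourier designs).** Assume (B), a Fourier design, $s\le n^{1-\nu}$ and $p\le n^B$, with $\nu,B>0$ fixed. For every $\eta>0$, with probability tending to one, the Lasso is unique, has no false positives, and the remainder of $\hat\beta^u$ satisfies
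$$\|R\|_\infty\le\sigma n^\eta\sqrt{s/n}.$$
In particular, $\max_j|\operatorname{cov}_j(\hat\beta^u)-(1-\alpha)|\to0$.

**Theorem 5 (sharp threshold for a general BOS).** Assume (B), and put $\omega_n=s^{3/2}\sqrt L/n$.

(a) If $\omega_n\to0$, then $\max_j|\operatorname{cov}_j(\hat\beta^u)-(1-\alpha)|\to0$.

(b) Whatever $\omega_n$ is, for each $\eta>0$ only $o(s)$ of the $p$ coordinates have coverage error larger than $\eta$.

(c) Suppose $K\ge2$, $p>s$ and $\liminf\omega_n>0$. There are a BOS, a signal and a coordinate $j$ for which $\limsup\operatorname{cov}_j(\hat\beta^u)<1-\alpha$. If $\omega_n\to\infty$, this coverage tends to zero.

Taking $s\asymp n^{3/4}$ and $p=2n$ in (c) shows that the main theorem of [1], in its full generality, fails if the splitting used in its proof is omitted.

In the asymptotic statements, $\sigma$ in the radius may be replaced by a consistent estimator, as in [1]. For Fourier designs without splitting, we do not rule out the $o(s)$ exceptional coordinates of Theorem 5(b) when $s=n^{1-o(1)}$ or $p$ is superpolynomial in $n$.

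## 3. Standard facts

Assume (A). Fix a set $S\supseteq\operatorname{supp}\beta$ of size $s$, and identify $\mathbb C^S$ with the vectors supported on $S$. Write
$$H=\hat\Sigma-I,\qquad w=X^*\varepsilon/n,\qquad \|g\|_n=\|Xg\|_2/\sqrt n.$$
The $j$th column of $X$ is $X_j$. Gradients refer to the inner product $\Re\langle\cdot,\cdot\rangle$. The remainder of $\hat\beta^u$ is $R=-\sqrt n\,H(\hat\beta-\beta)$.

**(F1) Fixed submatrices and noise.** The matrix Chernoff inequality [10] gives, for fixed $T$ and $0<u<1$,
$$\mathbb P(\|H_{TT}\|>u)\le2|T|\exp\big(-u^2n/(3K^2|T|)\big).$$
Thus $\|H_{TT}\|\le\frac12$ w.h.p. for each fixed $T$ with $|T|\le2s$, and $\max_j|H_{jj}|\le\frac12$ w.h.p. Gaussian tails then give $\|w\|_\infty\le\sigma\sqrt{6L/n}\le\lambda/2$ w.h.p.

**(F2) Fixed vectors.** For deterministic $h$, the variables $Z_i=x_{ij}x_i^*h-h_j$ are centered, with $\mathbb E|Z_i|^2\le K^2\|h\|_2^2$ and $|Z_i|\le2K^2\|h\|_1$. Hence
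$$\mathbb E|(Hh)_j|^2\le K^2\|h\|_2^2/n.$$
If $\|h\|_2\le a$, $\|h\|_1\le a\sqrt s$ and $1\le t\le4L$, Bernstein's inequality gives, for any fixed $I\subseteq[n]$,
$$\mathbb P\Big(\Big|\sum_{i\in I}Z_i\Big|>CKa\sqrt{nt}\Big)\le4e^{-t}.$$

**(F3) The restricted Lasso.** As in the primal–dual witness method [13], let $\beta^o$ minimize $Q$ on $\mathbb C^S$. Put $h^o=\beta^o-\beta$ and $r=y-X\beta^o$.

On the events in (F1), $Q$ is $\frac12$-strongly convex on $\mathbb C^S$. Therefore $\|b-\beta^o\|_2\le2\|v\|_2$ for every subgradient $v$ of this restriction at $b$. Taking $b=\beta$ gives
$$\|h^o\|_2\le2(\|w_S\|_2+\lambda\sqrt s)\le3\lambda\sqrt s.$$

Let $\Delta=\hat\beta-\beta^o$. Expanding $Q(\hat\beta)\le Q(\beta^o)$ and using $X_S^*r/n\in\lambda\,\partial\|\beta^o_S\|_1$ gives
$$\tfrac12\|\Delta\|_n^2+\lambda\|\Delta_{S^c}\|_1\le\Re\langle r,X\Delta_{S^c}\rangle/n.\tag{1}$$
In particular, if $\|X_{S^c}^*r\|_\infty/n<\lambda$, then $\beta^o$ is the unique Lasso solution.

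**(F4) Whitening.** Write $X_S=\sqrt n\,V\hat\Sigma_{SS}^{1/2}$ with $V^*V=I$, and put $\zeta=V^*\varepsilon/\sqrt n$. Then $\zeta\sim\mathcal{CN}(0,\sigma^2I/n)$ is independent of $X$, and $w_S=\hat\Sigma_{SS}^{1/2}\zeta$.

Let $\operatorname{soft}_\lambda(z)=(1-\lambda/|z|)_+z$, and define $F$ on $\mathbb C^S$ by
$$F(v)_k=\operatorname{soft}_\lambda(\beta_k+v_k)-\beta_k.$$
Each coordinate map is $1$-Lipschitz, $|F(v)_k|\le|v_k|+\lambda$, and $v-F(v)\in\lambda\,\partial\|\beta_S+F(v)\|_1$.

**(F5) Coverage.** Given $X$, the variable $|W_j|/(\sigma\hat\Sigma_{jj}^{1/2})$ has density $2xe^{-x^2}\le1$. Hence, for any estimator and any $u>0$,
$$|\operatorname{cov}_j-(1-\alpha)|\le2u+\mathbb P(|R_j|>u\sigma)+Cp^{-3}.$$

## 4. Proof of Theorem 1

With only $s\log p$ samples, we prove a lower isometry bound that allows about $s/L$ arbitrary coordinates outside $S$. We then show that the Lasso needs no more than this.

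Put $\Lambda=L+\log n$ and $\rho=K^2s\Lambda/n$. If $m=n/(K^2sL)$, then $\log n\le\log m+3L$, so $\rho\le(4+\log m)/m$. Thus $\rho$ is as small as we wish when $C_0$ is large.

**Lemma 6.** W.h.p., every $g\in\mathbb C^p$ satisfies
$$\|g\|_2\le C\|g\|_n+C\sqrt{\rho L/s}\,\|g_{S^c}\|_1.\tag{2}$$

This is a one-sided form of the weak RIP of [6]. The proof uses the multiscale encoding method of [5], with a potential adapted to $S$.

*Proof.* **Step 1: a potential.** Let $q=2L\ge2$, and define
$$\Psi(\theta)=\frac{\|\theta_S\|_2^2}{4K^2s}+\frac{\|\theta_{S^c}\|_q^2}{4eqK^2},\qquad N(g)^2=K^2s\|g_S\|_2^2+eqK^2\|g_{S^c}\|_1^2.$$
Young's inequality gives $\Re\langle\theta,g\rangle-\Psi(\theta)\le N(g)^2$.

The second derivative of $\|\cdot\|_q^2$ in direction $z$ is at most $2(q-1)\|z\|_q^2$, by Hölder's inequality. If $\|z\|_\infty\le K$, then $\|z\|_q^2\le eK^2$. So for such $z$ and all $a\in\mathbb C$,
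$$\Psi(\theta+az)\le\Psi(\theta)+\Re\langle az,\nabla\Psi(\theta)\rangle+|a|^2/2.\tag{3}$$
Also $|z^*g|\le2N(g)$. By homogeneity it suffices to consider $N(g)=1$.

**Step 2: encoding.** Take $2n$ independent copies $z_{i,+},z_{i,-}$ of $x_1$. Starting from $\theta=0$, run the following procedure through levels $l=0,1,\dots$, with $\tau_l=2^{-l}$.

While one of these points $z$ satisfies $|z^*(g-\nabla\Psi(\theta))|>2\tau_l$, choose $\phi\in\{\pm1,\pm\mathrm i\}$ with
$$\Re\langle\phi z,g-\nabla\Psi(\theta)\rangle\ge\tau_l,$$
and replace $\theta$ by $\theta+\tau_l\phi z$. When no such point remains, move to the next level.

By (3), each update raises $\Re\langle\theta,g\rangle-\Psi(\theta)$ by at least $\tau_l^2/2$. This quantity starts at $0$ and is at most $1$. If $M_l$ is the number of updates at level $l$, then $\sum_lM_l\tau_l^2\le2$.

At the end of level $l$, let $E_l$ be the set of labelled points with $|z^*\nabla\Psi(\theta)|>3\tau_l$. Then
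$$\{z:|z^*g|>5\tau_l\}\subseteq E_l\subseteq\{z:|z^*g|>\tau_l\}.\tag{4}$$
Given the points, $E_l$ is determined by a word in an alphabet of $8n+1$ letters: a point together with a phase, or an end-of-level symbol. The word has length $d_l=\sum_{m\le l}(M_m+1)$, and
$$\sum_l\tau_l^2d_l=\tfrac43\sum_m\tau_m^2(M_m+1)<5.\tag{5}$$

**Step 3: comparing two samples.** Use independent fair coins to put one point of each pair in $X$ and the other in $X'$. Then $X'$ is an independent copy of $X$.

Condition on the points. If a fixed set has $a$ members in $X$ and $a'$ in $X'$, then $\mathbb Ee^{(a'-3a)/2}\le1$. Indeed, each pair contributes a factor $1$, $e^{-1}$, or $(e^{1/2}+e^{-3/2})/2<1$.

A union bound over all words shows that, with probability at least $1-e^{-3L}$, every set encoded by a word of any length $d\ge1$ satisfies
$$a'\le3a+2d\log(16n+2)+6L\le3a+C\Lambda d.$$
For $0\le u\le2$,
$$\sum_l\tau_l^2\mathbf 1_{\{u>5\tau_l\}}\ge u^2/100,\qquad \sum_l\tau_l^2\mathbf 1_{\{u>\tau_l\}}\le\tfrac43u^2.$$
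Apply the counting inequality to $E_l$, multiply by $\tau_l^2$, and sum using (4) and (5). We obtain
$$\|X'g\|_2^2\le400\|Xg\|_2^2+C_1\Lambda\qquad\text{whenever }N(g)=1,\tag{6}$$
where we may take $C_1\ge16$.

**Step 4: removing $X'$.** Suppose $X$ is such that some $g$ with $N(g)=1$ satisfies
$$\mu:=n\|g\|_2^2>800\|Xg\|_2^2+2C_1\Lambda.$$
Given $X$, the variable $\|X'g\|_2^2$ has mean $\mu\ge32$ and variance at most $4\mu$. By Chebyshev's inequality it is at least $\mu/2$ with probability at least $1/2$, and then (6) fails. So such matrices $X$ have probability at most $2e^{-3L}$.

For all other $X$ and all $g$,
$$\|g\|_2^2\le800\|g\|_n^2+C\rho\|g\|_2^2+C\rho(L/s)\|g_{S^c}\|_1^2.$$
Absorbing the middle term proves (2). ∎

We do not need the residual $r$ to be dual feasible. The next lemma shows that it only has to be close to a dual feasible vector.

**Lemma 7.** Assume (2) and $\|H_{SS}\|\le\frac12$. Suppose $f\in\mathbb C^n$ satisfies
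$$\|X_{S^c}^*(r-f)\|_\infty/n\le\tfrac34\lambda,\qquad \delta:=\|f\|_2/\sqrt n\le5\lambda\sqrt{s/L}.\tag{7}$$
Then $\|\Delta\|_2+\|\Delta\|_n\le C\delta$ and $\|\Delta_{S^c}\|_1\le C\delta^2/\lambda$.

*Proof.* By (1),
$$\tfrac12\|\Delta\|_n^2+\tfrac\lambda4\|\Delta_{S^c}\|_1\le\delta\|\Delta_{S^c}\|_n.$$
By (2),
$$\|\Delta_{S^c}\|_n\le\|\Delta\|_n+\sqrt{3/2}\,\|\Delta\|_2\le C\|\Delta\|_n+C\sqrt{\rho L/s}\,\|\Delta_{S^c}\|_1.$$
For $\rho$ small we have $C\delta\sqrt{\rho L/s}\le\lambda/8$. Therefore
$$\tfrac12\|\Delta\|_n^2+\tfrac\lambda8\|\Delta_{S^c}\|_1\le C\delta\|\Delta\|_n.$$
This gives the bounds on $\|\Delta\|_n$ and $\|\Delta_{S^c}\|_1$. Inserting them in (2) bounds $\|\Delta\|_2$. ∎

**Lemma 8.** W.h.p. there is a vector $f$ satisfying (7).

*Proof.* We replace each residual by one computed from a random half of the data that excludes it. Let $\xi_i$ be independent random signs. Let $\beta^\pm$ be the minimum-norm minimizers on $\mathbb C^S$ of
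$$Q_\pm(b)=\frac1{2n}\sum_i(1\pm\xi_i)|y_i-x_i^*b|^2+\lambda\|b\|_1.$$
Put $h^\pm=\beta^\pm-\beta$ and $f_i=x_i^*(\beta^{-\xi_i}-\beta^o)$.

*First condition.* Apply (F1) to the isotropic vectors $\sqrt{1\pm\xi_i}\,x_i$. W.h.p. both $Q_\pm$ are $\frac12$-strongly convex on $\mathbb C^S$. The vector $n^{-1}\sum_i\xi_ix_i\varepsilon_i$ has the same law as $w$. As in (F3), it follows that $\|h^\pm\|_2\le4\lambda\sqrt s$ w.h.p.

For $j\notin S$,
$$\frac1nX_j^*(r-f)=w_j-\frac1n\sum_{\xi_i=1}x_{ij}x_i^*h^--\frac1n\sum_{\xi_i=-1}x_{ij}x_i^*h^+.$$
Given $\xi$, each $h^\pm$ is independent of the rows in the sum where it appears. By (F2) with $t=4L$, w.h.p. each of the last two terms is at most $CK\lambda\sqrt{sL/n}\le\lambda/8$ in modulus, for all such $j$.

Let $\mathcal G$ be the event that both $Q_\pm$ are $\frac12$-strongly convex and the first condition in (7) holds. We have shown $\mathbb P(\mathcal G^c)\le Cp^{-3}$. By Markov's inequality, w.h.p. the data satisfy $\mathbb P_\xi(\mathcal G)\ge3/4$.

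*Second condition.* Put $D=n^{-1}\sum_i\xi_ix_{i,S}r_i$. The optimality of $\beta^o$ shows that $\mp D$ is a subgradient of $Q_\pm$ at $\beta^o$. On $\mathcal G$, therefore, $\|\beta^\pm-\beta^o\|_2\le2\|D\|_2$. If also $\|H_{SS}\|\le\frac12$, then
$$\|f\|_2^2/n\le\|\beta^+-\beta^o\|_n^2+\|\beta^--\beta^o\|_n^2\le12\|D\|_2^2.$$

Let $a_i=\|x_{i,S}\|_2^2\le K^2s$. W.h.p. $\sum_i a_i\le\frac32ns$. For $0\le u\le\frac12$ we have $\mathbb Ee^{u|\varepsilon_i|^2/\sigma^2}\le e^{2u}$. Taking $u=a_i/(2K^2s)$ gives, w.h.p.,
$$\sum_ia_i|\varepsilon_i|^2\le\sigma^2\Big(2\sum_ia_i+6K^2sL\Big)\le4\sigma^2ns.$$
Since $r_i=\varepsilon_i-x_i^*h^o$, (F3) and (A) give
$$\mathbb E_\xi\|D\|_2^2=\frac1{n^2}\sum_ia_i|r_i|^2\le\frac{8\sigma^2s}n+\frac{2K^2s}n\|h^o\|_n^2\le\frac{\lambda^2s}L.$$
So $\|D\|_2^2\le2\lambda^2s/L$ for at least half of the sign vectors. One of these also lies in $\mathcal G$, and its $f$ satisfies (7). ∎

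Lemmas 6–8 give $\|\Delta\|_2\le C\lambda\sqrt{s/L}$ and $\|\Delta_{S^c}\|_1\le C\lambda s/L$. Since $\hat\beta-\beta=h^o+\Delta$, the $\ell_2$ bound follows from (F3). The $\ell_1$ bound follows from
$$\|\hat\beta-\beta\|_1\le\sqrt s\,\|\hat\beta-\beta\|_2+\|\Delta_{S^c}\|_1.$$
This proves Theorem 1. ∎

## 5. Proofs of Theorem 2 and Proposition 3

*Proof of Theorem 2.* Put $H^{(a)}=2X^{(a)*}X^{(a)}/n-I$ and $h^{(a)}=\hat\beta^{(a)}-\beta$. Then
$$R=-\frac{\sqrt n}2\big(H^{(1)}h^{(2)}+H^{(2)}h^{(1)}\big).$$
In each product the two factors are independent. By Theorem 1, w.h.p. (F2) applies to $h^{(1)}$ and $h^{(2)}$ with norm parameter $C\lambda\sqrt s$. Thus
$$\mathbb P(|R_j|>CK\lambda\sqrt{st})\le8e^{-t}+Cp^{-3}\qquad(1\le t\le4L).$$
The exceptional event from Theorem 1 is the same for all $j$. Taking $t=4L$ and a union bound gives the sup-norm estimate. Taking $t=\min\{\log(e/\gamma),4L\}$ and using (F5) gives the coverage estimate. For $\tilde\beta^{(1)}$ only one product occurs. ∎

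*Proof of Proposition 3.* Let $X_{ik}=KB_ie^{2\pi\mathrm ikt_i/p}$, with independent $t_i$ uniform on $\mathbb Z_p$ and $B_i\sim\operatorname{Bernoulli}(K^{-2})$. Take $S=j+(p/s)\mathbb Z_p$.

Call a residue $c$ modulo $s$ *missed* if no $i$ has $B_i=1$ and $t_i\equiv c$. The number of missed residues has mean $s(1-1/(K^2s))^n\ge\sqrt s$. Its variance is at most its mean, since the events are negatively correlated. So some residue $c$ is missed with probability at least $1-s^{-1/2}$.

In that case the unit vector $v\in\mathbb C^S$ with $v_{j+lp/s}=s^{-1/2}e^{-2\pi\mathrm ilc/s}$ lies in $\ker X$. Under the prior $\beta_S\sim\mathcal{CN}(0,\tau^2I)$, the posterior of $\beta_j$ is then Gaussian with variance at least $\tau^2/s$. The average success probability is at most $s^{-1/2}+r^2s/\tau^2$. Let $\tau\to\infty$. ∎

## 6. Proof of Theorem 4

Moments of the entries of $H$ can be bounded by counting. The difficulty is that the Lasso is a nonsmooth function of $H$. We compute it by an iteration that adds a fresh part of the Gaussian noise at each step. Each step is then smooth in distribution, which allows a Taylor expansion.

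Rescale so that $\sigma/\sqrt n=1$. Then $5\le\lambda\le\log n$ for large $n$. Put
$$\delta=\sqrt{s/n}\le n^{-\nu/2},\qquad \varrho=n^{-\nu/4},\qquad m=\lceil8/\nu\rceil.$$
In this section, constants may depend on $\nu$ and on degrees and orders that are fixed as $n\to\infty$.

### 6.1 Counting

A *tree of degree $r$* consists of a root $k_0\in[p]$, parents $\pi(a)\in\{0,\dots,a-1\}$ for $1\le a\le r$, and a choice for each $a$ of whether to conjugate. For $k=(k_1,\dots,k_r)\in S^r$, put
$$\Pi(k)=\prod_{a=1}^rH^{\#}_{k_{\pi(a)},k_a},$$
where $\#$ denotes the chosen optional conjugation. The next lemma is a tree version of the path counting in [7].

**Lemma 9.** $\sum_{k\in S^r}|\mathbb E\Pi(k)|\le C_r\delta^r$.

*Proof.* The diagonal of $H$ is zero, so assume $k_a\ne k_{\pi(a)}$ for all $a$. The $a$th factor is then the empirical mean of the nontrivial character $\psi_a=(\bar\chi_{k_{\pi(a)}}\chi_{k_a})^{\pm1}$.

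Expand the product and group the factors that use the same sample. A partition of $[r]$ into $b$ blocks contributes at most $n^{b-r}$. It contributes zero unless $\prod_{a\in J}\psi_a=1$ for every block $J$. This excludes singletons, so $b\le r/2$.

Choose $k_1,k_2,\dots$ in order. When $a$ is the largest element of its block, the block equation determines $k_a$ from the earlier labels. So at most $s^{r-b}$ labellings contribute. Each partition therefore contributes at most $(s/n)^{r-b}\le\delta^r$. ∎

### 6.2 An iteration with fresh noise

Write $E=H_{SS}$. By (F1), $\|E\|\le n^{-\nu/3}$ with probability tending to one.

Put $v=w_S-Eh^o$. The optimality conditions say that $h^o=F(v)$. Since $w_S=(I+E)^{1/2}\zeta$,
$$v=\zeta+\big(I-(I+E)^{-1/2}\big)v-(I+E)^{-1/2}EF(v).$$
Let $P_1,P_2$ be the Taylor polynomials of degree $m$ of $1-(1+x)^{-1/2}$ and $-x(1+x)^{-1/2}$. They have no constant term, and their coefficients have modulus at most one. Define
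$$\mathcal T(z)=P_1(E)z+P_2(E)F(z).$$
With probability tending to one, $\mathcal T$ is $\varrho$-Lipschitz in $\ell_2$, we have $\|v\|_2+\|F(v)\|_2\le n$ by (F3), and
$$\|v-\zeta-\mathcal T(v)\|_2\le n\varrho^m.\tag{8}$$

Let $\ell_t=\sqrt{1-\varrho^2}\,\varrho^t$, so that $\sum_{t\ge0}\ell_t^2=1$. After enlarging the probability space, write
$$\zeta=\sum_{t\ge0}\ell_tG^t,$$
where the $G^t\sim\mathcal{CN}(0,I)$ are independent of each other and of $X$.

Start with $a^0=v^0=\ell_0G^0$ and $b^0=F(v^0)$. For $0\le t<m$, define
$$u^t=\ell_{t+1}^{-1}\big(P_1(E)[a^t]+P_2(E)[b^t]\big),\qquad a^{t+1}=\ell_{t+1}(G^{t+1}+u^t),$$
$$v^{t+1}=v^t+a^{t+1},\qquad b^{t+1}=F(v^{t+1})-F(v^t).$$
Here $[a^t]$ and $[b^t]$ are obtained by setting to zero every entry of modulus greater than $\ell_t\log^2n$.

The *history* of a site $l\in S$ at time $t$ is $(a_l^0,\dots,a_l^t)$. It determines $[a^t]_l$ and $[b^t]_l$. A *tree sum of degree $r$ at time $t$* is a random variable
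$$V=\sum_{k\in S^r}\Pi(k)f_k,$$
where each $f_k$ is a deterministic measurable function, bounded by one, of the time-$t$ histories of $k_1,\dots,k_r$. The function may depend on $k$ in any way.

**Lemma 10.** For $t\le m$ and every $r\ge1$, each such sum satisfies $|\mathbb EV|\le C_{r,t}\delta^r$. Consequently, $\mathbb E|V|^D\le C_{rD,t}\delta^{rD}$ for every even $D$.

*Proof.* The second assertion follows from the first, because $|V|^D$ is a tree sum of degree $rD$ with the same root.

We prove the first by induction on $t$. At time zero the histories are independent of $X$, and Lemma 9 applies.

Assume the claim at time $t<m$, for all degrees. Put $M=2\varrho^{-1}\log^2n$, so that $M\delta\le n^{-\nu/5}$ for large $n$. Expanding the powers of $E$ shows that $u_l^t/M$ is a sum of $m$ tree sums at time $t$, rooted at $l$, of degrees $1,\dots,m$. Hence, for even $D$,
$$\mathbb E\|u^t\|_\infty^D\le C_D\,s\,(M\delta)^D.\tag{9}$$

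Let $V$ be a tree sum of degree $r$ at time $t+1$. Condition on $X,G^0,\dots,G^t$. The variables $a_l^{t+1}/\ell_{t+1}$ are then independent, with laws $\mathcal{CN}(u_l^t,1)$.

For fixed histories, the conditional mean of $f_k$ is therefore the Gaussian convolution of a function bounded by one, evaluated at the at most $r$ variables $u^t_{k_a}$. Its derivatives of order at most $D$ are bounded everywhere by a constant $C_{r,D}$.

Expand at zero in these variables and their conjugates. We obtain a polynomial of degree less than $D$, with error at most $C_{r,D}\|u^t\|_\infty^D$. Its coefficients are bounded functions of the time-$t$ histories of $k_1,\dots,k_r$. When labels repeat, assign each variable to its first occurrence.

Consider the part of the expanded $V$ coming from one monomial $\prod_{i=1}^d(u^t_{k_{a_i}})^{\#}$. Substituting the definition of $u^t$ attaches $d$ nonempty paths to the tree. The result is a bounded number of tree sums at time $t$, each of degree at least $r+d$, multiplied by $O(M^d)$. By induction its expectation is $O(M^d\delta^{r+d})=O(\delta^r)$.

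Since $|\Pi(k)|\le1$, (9) bounds the total expected Taylor error by $C_{r,D}\,s^{r+1}n^{-\nu D/5}$. As $\delta\ge n^{-1/2}$, this is $O(\delta^r)$ for a large enough fixed $D$. ∎

### 6.3 Conclusion

By (9) and Gaussian tails, with probability tending to one, $\|u^t\|_\infty\le1$ for $t<m$ and $\|G^t\|_\infty\le\log n$ for $t\le m$. On this event,
$$|a_l^t|\le\ell_t(1+\log n),\qquad |b_l^t|\le|a_l^t|\ \ (t\ge1),\qquad |b_l^0|\le2\log n.$$
So no entry is truncated. Summing the recursion gives
$$v^{t+1}=\sum_{i\le t+1}\ell_iG^i+\mathcal T(v^t).$$
Comparing with (8),
$$\|v-v^{t+1}\|_2\le\varrho\|v-v^t\|_2+O_P(n\varrho^{t+1})\qquad(t<m).$$
Hence $\|v-v^m\|_2=O_P(n\varrho^m)=O_P(1/n)$.

The entries of $H$ have modulus at most one, so uniformly in $j\in[p]$,
$$(Hh^o)_j=\sum_{t=0}^m\sum_{k\in S}H_{jk}[b^t]_k+O_P(\sqrt s/n).$$
Each inner sum is $\log^2n$ times a tree sum of degree one. Lemma 10 with large $D$, and a union bound over $p\le n^B$ coordinates, give $\|Hh^o\|_\infty\le n^\eta\delta$ with probability tending to one.

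We may assume $\eta<\nu/2$. For all $j\notin S$ we then have
$$|X_j^*r|/n=|w_j-(Hh^o)_j|\le\lambda/2+o(1)<\lambda.$$
By (F3), $\hat\beta=\beta^o$ is unique. If $k\in S$ and $\beta_k=0$, the same bound gives $|v_k|<\lambda$, so $\hat\beta_k=0$. Finally, $R/\sigma=-Hh^o$ in our units, and (F5) gives the coverage statement. ∎

## 7. Proof of Theorem 5

### Parts (a) and (b)

Let $u=F(\zeta)$. This vector is independent of $X$, and $\|u\|_2\le2\lambda\sqrt s$ with probability tending to one. By (F4), a subgradient of $Q|_{\mathbb C^S}$ at $\beta+u$ is
$$H_{SS}u-(\hat\Sigma_{SS}^{1/2}-I)\zeta.$$
Since $|\sqrt{1+x}-1|\le|x|$ for $x\ge-1$, (F2) and (F3) give
$$\|h^o-u\|_2\le2\|H_{SS}u\|_2+2\|H_{SS}\zeta\|_2=O_P(\lambda s/\sqrt n).$$

Take $f=X(u-h^o)$. Then $X_{S^c}^*(r-f)/n=(w-Hu)_{S^c}$, and $\|Hu\|_\infty=o_P(\lambda)$ by (F2). Also $\lambda s/\sqrt n=o(\lambda\sqrt{s/L})$. So (7) holds with probability tending to one. By Lemma 7, the vector $g=\hat\beta-\beta-u$ satisfies
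$$\|g\|_2+\|g\|_n=O_P(\lambda s/\sqrt n),\qquad \|g_{S^c}\|_1=O_P(\lambda s^2/n).$$

For any deterministic $j$, (F2) gives $\|H_{jS}\|_2=O_P(\sqrt{s/n})$ and $\max_k|H_{jk}|=O_P(\sqrt{L/n})$. Since $R=-\sqrt n\,H(u+g)$,
$$R_j=O_P\Big(\lambda\sqrt s+\frac{\lambda s^{3/2}}{\sqrt n}+\frac{\lambda s^2\sqrt L}n\Big)=\sigma\,O_P\big(\sqrt{sL/n}+\omega_n\big).$$
With (F5), this proves (a).

For deterministic $T$ with $|T|\le s$, (F1) gives $\|(Hg)_T\|_2\le\sqrt{3/2}\,\|g\|_n+\|g\|_2$ w.h.p. Together with (F2) for $u$, this yields
$$\|R_T\|_2^2=O_P(\lambda^2s^2)=o_P(\sigma^2s).$$
The number of $j\in T$ with $|R_j|>\eta\sigma/10$ is thus $o_P(s)$ and at most $s$, so its expectation is $o(s)$.

By (F5), for large $n$ each coordinate with coverage error above $\eta$ has $\mathbb P(|R_j|>\eta\sigma/10)\ge\eta/2$. Choose $T$ to consist of as many such coordinates as possible, up to $s$. Then $|T|=o(s)$, which proves (b). ∎

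### Part (c)

The construction accumulates the biases of many ratio estimators, in the manner of the Neyman–Scott problem.

**The design.** The $s\times s$ matrix with entries $s^{-1/2}\exp(\mathrm i\pi(s+1)(c-k)^2/s)$ is circulant. It is unitary, since it is a Fourier matrix multiplied on both sides by diagonal phases. Multiplying it by a scalar phase gives a unitary matrix $U$ with $|U_{ck}|=s^{-1/2}$ and $U\mathbf 1=\mathbf 1$.

Label the coordinates $0,\dots,p-1$, and take $S=\{1,\dots,s\}$. For each row choose, independently, a label $c_i$ uniform on $S$ and a pair $(a_i,b_i)$ uniform on
$$\big\{\sqrt{2/5}\,(1,2),\ \sqrt{2/5}\,(2,-1)\big\}.$$
Then $\mathbb Ea_i^2=\mathbb Eb_i^2=1$, $a_i^2=1\pm\frac35$, and $a_ib_i=\frac43(1-a_i^2)$. Put
$$X_{i0}=b_i,\qquad X_{ik}=\sqrt s\,a_iU_{c_ik}\quad(k\in S),$$
and fill the other columns with independent random signs. This is a BOS with constant at most $2$. Take $\beta=6\lambda\sqrt s\,\mathbf 1_S$, so that $\beta_0=0$.

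**The bias.** Let $m_c$ be the number of rows with label $c$, and let $A_c\in[\frac25,\frac85]$ be the average of $a_i^2$ over these rows. The eigenvalues of $\hat\Sigma_{SS}$ are $sm_cA_c/n$, so (F1) gives $\min_cm_c\ge n/(4s)$ w.h.p. Using $U\mathbf 1=\mathbf 1$,
$$\Gamma:=\hat\Sigma_{0S}\hat\Sigma_{SS}^{-1}\mathbf 1=\frac1{\sqrt s}\sum_c\frac{\sum_{c_i=c}a_ib_i}{\sum_{c_i=c}a_i^2}=\frac1{\sqrt s}\sum_c\frac43\Big(\frac1{A_c}-1\Big).$$

Given the labels, the $A_c$ are independent, with mean $1$ and variance $9/(25m_c)$. The identity
$$1/A_c-1=(1-A_c)+(1-A_c)^2/A_c$$
shows that $\frac43(1/A_c-1)$ has mean at least $3/(10m_c)$. Its second moment is at most $4/m_c$. Since $\sum_c1/m_c\ge s^2/n$,
$$\Gamma\ge\frac{3s^{3/2}}{10n}-O_P(\sqrt{s/n}).\tag{10}$$

Let $\kappa_k=\beta_k^o/|\beta_k^o|$ for $k\in S$. By (F3), w.h.p. this is well defined and
$$\|\kappa-\mathbf 1\|_2\le2\|h^o\|_2/(6\lambda\sqrt s)\le1.$$
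The optimality conditions give $h^o=\hat\Sigma_{SS}^{-1}(w_S-\lambda\kappa)$. Hence
$$X_0^*r/\sqrt n=W_0-\hat\Sigma_{0S}\hat\Sigma_{SS}^{-1}W_S+\sqrt n\lambda\,\hat\Sigma_{0S}\hat\Sigma_{SS}^{-1}\kappa.$$
We have $\|\hat\Sigma_{0S}\|_2=O_P(\sqrt{s/n})$. So the second term has conditional variance $O_P(\sigma^2s/n)$, and replacing $\kappa$ by $\mathbf 1$ costs $O_P(\lambda\sqrt s)$. Therefore
$$X_0^*r/\sqrt n=W_0+\sqrt n\lambda\Gamma+o_P(\sigma).\tag{11}$$

**Passing to the full Lasso.** Let $\beta'$ minimize $Q$ over vectors supported on $T=S\cup\{0\}$. By (F3) applied to $T$, $\|\beta'-\beta\|_n\le C\lambda\sqrt s$ w.h.p.

The columns outside $T$ are independent of $(X_T,\varepsilon)$. Hoeffding's inequality gives, w.h.p. and for large $n$,
$$\|X_{T^c}^*(y-X\beta')\|_\infty/n\le\lambda/2+C\lambda\sqrt{sL/n}<\lambda.$$
Thus $\hat\beta=\beta'$. There are two cases.

- If $\hat\beta_0\ne0$, optimality gives $|\hat\beta^u_0|=|\hat\beta_0|+\lambda$. This exceeds the confidence radius for large $p$.
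- If $\hat\beta_0=0$, then $\hat\beta=\beta^o$ and $\hat\beta_0^u=X_0^*r/n$.

So coverage requires the quantity in (11) to have modulus at most $\sigma\sqrt{\hat\Sigma_{00}\log(1/\alpha)}$.

The shift $\sqrt n\lambda\Gamma/(\sigma\hat\Sigma_{00}^{1/2})$ depends only on $X$. By (10), the lower bound on $\lambda$, and $\hat\Sigma_{00}\le\frac32$, it is at least $\omega_n$ with probability tending to one.

For $G\sim\mathcal{CN}(0,1)$, the probability that $|G+\mu|\le\sqrt{\log(1/\alpha)}$ decreases strictly from $1-\alpha$ to $0$ as $\mu$ increases from $0$ to $\infty$. Hence
$$\operatorname{cov}_0(\hat\beta^u)\le\mathbb P\big(|G+\omega_n|\le\sqrt{\log(1/\alpha)}\big)+o(1),$$
which proves (c). ∎

**Remark.** Bellec and Zhang [2] found a threshold near $s=n^{2/3}$ for general linear functionals under Gaussian designs, and removed it by a degrees-of-freedom adjustment. That adjustment does not help here. It multiplies the correction term by a factor at least one, which can only increase $|\hat\beta_0^u|$.
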